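# Optimality conditions for topology optimization with periodic microstructure, by completing a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi and Stefanelli derived first-order optimality conditions for the joint optimization of an elastic body and its periodic microstructure, in a phase-field version and in a sharp-interface version. We give a short proof of both theorems under the original hypotheses. We write the compliance as the maximum of one quadratic functional containing both scales, and obtain its first variation by completing a square. The proof needs no continuity or differentiability of the correctors, the homogenized tensor or the displacement with respect to the design. It uses no implicit function theorem.

## 1. Previous results and what is new

The two theorems of Almi and Stefanelli [AS] are Theorem 3.8 (phase field) and Theorem 4.10 (sharp interface). They are Theorems 1 and 2 below. Numbering and comparisons refer to the July 2023 arXiv version of [AS]. I know of no other proof of these theorems.

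The proof in [AS] differentiates in turn the correctors, the homogenized tensor, the displacement and the cost. This is done once for each theorem:

- Theorem 3.8 rests on Lemmas 3.2 and 3.3, Proposition 3.9, Corollary 3.11 and Proposition 3.12.
- Theorem 4.10 rests on Lemmas 4.4 and 4.5, Corollary 4.6, Proposition 4.7, Lemma 4.8 and Corollary 4.9.

Altogether it uses four linearized boundary value problems and two implicit function arguments. The closest earlier results also differentiate the solutions. These are the single-scale optimality conditions of Blank, Garcke, Hecht and Rupprecht [BGHR], and the shape derivative of the effective conductivity of Dambrine and Harbrecht [DH].

There are general methods that avoid differentiating the state. They rely instead on continuity estimates for the perturbed state [IKP], on perturbed adjoint states [LS], or on duality and Γ-convergence [BFL]. None of these is needed here.

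**What is new** is the proof. It treats the displacement and its corrector as a single unknown and varies both scales at once. One algebraic identity (Lemma 4) then replaces the sensitivity analysis in both theorems. The multipliers come from linear algebra, because the volume constraints are inequalities.

The proof also gives slightly more than [AS, Theorem 4.10]. Deformations of class $C^1$ suffice, and the multipliers are nonnegative and satisfy complementary slackness, as they do in the single-scale result of [BGHR].

The ingredients are classical. The two-scale form of the state equation comes from Nguetseng [N] and Allaire [A1]. The energy principle for the compliance is standard in optimal design [A2]. Lemma 4 is the quadratic case of the envelope principle (see [DZ]), and the multiplier argument is Farkas' lemma for one constraint. We prove all of these in the form we need. We quote only textbook facts about Sobolev spaces and sets of finite perimeter, and no result of [AS].

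## 2. Setting and statements

Let $\Omega\subset\mathbb R^n$ be a bounded open set with Lipschitz boundary and outer normal $\nu_\Omega$. Let $\Gamma_D,\Gamma_N\subset\partial\Omega$ be disjoint and relatively open, with $\Gamma_D\neq\emptyset$. If $\Omega$ is disconnected, $\Gamma_D$ must meet the boundary of each component. This is tacit in [AS], since the displacement is otherwise not unique. Put $Y=(0,1)^n$ and

$$X=\{v\in H^1(\Omega;\mathbb R^n): v=0\text{ on }\Gamma_D\},\qquad X_\#=H^1_\#(Y;\mathbb R^n)/\mathbb R^n,$$

where $\#$ means periodic. Write $\varepsilon(v)$ for the symmetric gradient. Korn's inequalities say that $\|\varepsilon(\cdot)\|_{L^2}$ is an equivalent norm on $X$ and on $X_\#$.

The constant tensors $\mathbb C_1,\mathbb C_2$ have the major and minor symmetries. They satisfy $\mathbb C_iE\cdot E\ge\alpha|E|^2$ for symmetric $E$, with $\alpha>0$. They act on an arbitrary matrix through its symmetric part. The loads are $f\in L^2(\Omega;\mathbb R^n)$ and $g\in L^2(\Gamma_N;\mathbb R^n)$.

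A *design* is a pair of measurable functions $\varphi:\Omega\to[0,1]$ and $m:Y\to[1,2]$, with $m$ extended periodically. It determines

$$\mathbb C(x,y)=\varphi(x)m(y)\,\mathbb C_1+(1-\varphi(x))\,\mathbb C_2,\qquad \ell(v)=\int_\Omega\varphi f\cdot v\,dx+\int_{\Gamma_N}g\cdot v\,d\mathcal H^{n-1}.$$

Let $e_{ij}=\frac12(e_i\otimes e_j+e_j\otimes e_i)$. The *corrector* $w_{ij}(x,\cdot)\in X_\#$ is the unique solution of the cell problem

$$\int_Y\mathbb CE_{ij}\cdot\varepsilon_y(z)\,dy=0\quad\text{for all }z\in X_\#,\qquad E_{ij}:=e_{ij}+\varepsilon_y(w_{ij}).\tag{1}$$

The *homogenized tensor* is $\mathbb C^*_{ijkl}(x)=\int_Y\mathbb CE_{ij}\cdot E_{kl}\,dy$. The *state* $u\in X$ is the unique minimizer of $\frac12\int_\Omega\mathbb C^*\varepsilon(v)\cdot\varepsilon(v)\,dx-\ell(v)$. Equivalently,

$$\int_\Omega\mathbb C^*\varepsilon(u)\cdot\varepsilon(v)\,dx=\ell(v)\quad\text{for all }v\in X.\tag{2}$$

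The *compliance* is $c(\varphi,m)=\ell(u)$. Given $V\in(0,|\Omega|)$ and $W\in(1,2)$, a design is *feasible* if $\int_\Omega\varphi\le V$ and $\int_Ym\le W$.

### The phase-field problem

Let $\mathcal A$ be the set of feasible designs in $H^1(\Omega)\times H^1_\#(Y)$, and let

$$J(\varphi,m)=c(\varphi,m)+\frac12\int_\Omega|\nabla\varphi|^2\,dx+\frac12\int_Y|\nabla m|^2\,dy.$$

**Theorem 1.** *Let $(\varphi,m)$ minimize $J$ on $\mathcal A$, with state $u$. Let $(\psi,\mu)$ satisfy $(\varphi+t\psi,m+t\mu)\in\mathcal A$ for all small $t\ge0$. Then (2) holds and*

$$2\int_\Omega\psi f\cdot u\,dx-\int_\Omega\overline{\mathbb C}^*\varepsilon(u)\cdot\varepsilon(u)\,dx+\int_\Omega\nabla\varphi\cdot\nabla\psi\,dx+\int_Y\nabla m\cdot\nabla\mu\,dy\ge0,\tag{3}$$

*where*

$$\overline{\mathbb C}^*_{ijkl}=\int_Y\dot{\mathbb C}E_{ij}\cdot E_{kl}\,dy,\qquad \dot{\mathbb C}=\psi(m\mathbb C_1-\mathbb C_2)+\varphi\mu\,\mathbb C_1.$$

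### The sharp-interface problem

Let $\mathcal A^s$ be the set of feasible designs in $BV(\Omega;\{0,1\})\times BV(Y;\{1,2\})$. For a constant $c_H>0$ let

$$J^s(\varphi,m)=c(\varphi,m)+c_H\big(|D\varphi|(\Omega)+|Dm|(Y)\big).$$

The last two terms are the perimeters of $\{\varphi=1\}$ and $\{m=2\}$. Denote the measure-theoretic normals of these sets by $\nu_\varphi$ and $\nu_m$.

Let $O$ be $\Omega$ or $Y$. A *deformation* of $O$ is a family $(T_t)_{|t|<\tau}$ of homeomorphisms of $\overline O$, with $T_0=\mathrm{id}$ and $T_t(O)=O$, such that:

- $T_t(x)$ is $C^1$ in $(t,x)\in(-\tau,\tau)\times\overline O$;
- the *velocity* $\Phi=\partial_tT_t|_{t=0}$ is in $C^1(\overline O;\mathbb R^n)$, and $\nabla T_t=I+t\nabla\Phi+o(t)$ uniformly;
- if $O=\Omega$, then $T_t(\Gamma_D)=\Gamma_D$ and $T_t(\Gamma_N)=\Gamma_N$;
- if $O=Y$, then $T_t-\mathrm{id}$ is periodic.

For small $t$ these maps are bi-Lipschitz. The admissible flows of [AS] are deformations, by the properties listed in Definitions 4.2 and 4.3 there. Their velocities are the fields called $\Phi(0)$ and $\Psi(0)$ in [AS].

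For a unit vector $\nu$ put $\operatorname{div}_\nu\Phi=\operatorname{div}\Phi-\nu\cdot\nabla\Phi\,\nu$. For a velocity $\Psi$ on $Y$ put

$$\widetilde{\mathbb C}^*_{ijkl}=\int_Y\Big[\mathbb CE_{ij}\cdot E_{kl}\operatorname{div}\Psi-\mathbb C(\nabla_yw_{ij}\nabla\Psi)\cdot E_{kl}-\mathbb CE_{ij}\cdot(\nabla_yw_{kl}\nabla\Psi)\Big]dy.\tag{4}$$

This is the tensor $\widetilde{\mathbb C}^*$ of [AS]. The formula there has the additional terms $\int_Y\mathbb C\varepsilon_y(z_{ij})\cdot E_{kl}\,dy$ and $\int_Y\mathbb CE_{ij}\cdot\varepsilon_y(z_{kl})\,dy$, for certain $z_{ij}(x,\cdot)\in X_\#$. Both vanish by (1).

**Theorem 2.** *Assume $f\in H^1(\Omega;\mathbb R^n)$ and $g\in H^1(\Gamma_N;\mathbb R^n)$. Let $(\varphi,m)$ minimize $J^s$ on $\mathcal A^s$, with state $u$. Then there are $\lambda_1,\lambda_2\ge0$ such that, for all velocities $\Phi$ on $\Omega$ and $\Psi$ on $Y$,*

$$G(\Phi,\Psi)+\lambda_1\int_\Omega\varphi\operatorname{div}\Phi\,dx+\lambda_2\int_Ym\operatorname{div}\Psi\,dy=0,\tag{5}$$

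*where*

$$\begin{aligned}G(\Phi,\Psi)={}&\int_\Omega\Big[-\widetilde{\mathbb C}^*\varepsilon(u)\cdot\varepsilon(u)+2\,\mathbb C^*\varepsilon(u)\cdot(\nabla u\nabla\Phi)-\mathbb C^*\varepsilon(u)\cdot\varepsilon(u)\operatorname{div}\Phi\Big]dx\\&+2\int_\Omega\varphi\,(\nabla f\,\Phi+f\operatorname{div}\Phi)\cdot u\,dx+2\int_{\Gamma_N}(\nabla g\,\Phi+g\operatorname{div}_{\nu_\Omega}\Phi)\cdot u\,d\mathcal H^{n-1}\\&+c_H\int_\Omega\operatorname{div}_{\nu_\varphi}\Phi\,d|D\varphi|+c_H\int_Y\operatorname{div}_{\nu_m}\Psi\,d|Dm|.\end{aligned}$$

*Moreover, $\lambda_1\big(V-\int_\Omega\varphi\big)=\lambda_2\big(W-\int_Ym\big)=0$.*

Here $\nabla g$ is the tangential gradient. We have corrected two misprints in the statements of [AS]: the right side of (2) is printed there with $u$ in place of $v$, and $c_H$ is printed as $c_W$.

## 3. The compliance as a single maximum

Fix a design. Let $H=X\times L^2(\Omega;X_\#)$. For $Z=(v,z)$ and $Z'$ in $H$ put

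$$DZ=\nabla v(x)+\nabla_yz(x,y),\qquad a(Z,Z')=\int_\Omega\!\int_Y\mathbb C\,DZ\cdot DZ'\,dy\,dx,\qquad\ell(Z)=\ell(v).$$

By periodicity $\int_Y\varepsilon_y(z)\,dy=0$, so

$$a(Z,Z)\ge\alpha\|\varepsilon(v)+\varepsilon_y(z)\|_{L^2}^2=\alpha\|\varepsilon(v)\|_{L^2}^2+\alpha\|\varepsilon_y(z)\|_{L^2}^2.$$

Thus the bounded symmetric form $a$ is coercive. Let $U=(u,w)\in H$ be the unique solution of $a(U,\cdot)=\ell$, and let $\sigma=\mathbb C\,DU$.

**Lemma 3.** *The first component $u$ is the state, and*

$$w=\sum_{i,j}\varepsilon_{ij}(u)\,w_{ij},\qquad\operatorname{sym}DU=\sum_{i,j}\varepsilon_{ij}(u)E_{ij},\qquad\int_Y\sigma\,dy=\mathbb C^*\varepsilon(u).\tag{6}$$

*Moreover,*

$$c(\varphi,m)=\max_{Z\in H}\{2\ell(Z)-a(Z,Z)\}.\tag{7}$$

*Proof.* Test with $(0,\theta(x)z(y))$, where $\theta\in L^2(\Omega)$ and $z$ ranges over a countable dense subset of $X_\#$. For almost every $x$ we obtain

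$$\int_Y\mathbb C\big(\varepsilon(u)+\varepsilon_y(w)\big)\cdot\varepsilon_y(z)\,dy=0\quad\text{for all }z\in X_\#.$$

This determines $w(x,\cdot)$ uniquely, and $\sum\varepsilon_{ij}(u)w_{ij}$ is a solution by (1). The first two identities in (6) follow. Taking $z=w_{kl}(x,\cdot)$ gives the third:

$$\int_Y\sigma\cdot e_{kl}\,dy=\int_Y\sigma\cdot E_{kl}\,dy=\sum_{i,j}\varepsilon_{ij}(u)\,\mathbb C^*_{ijkl}.$$

Testing with $(v,0)$ now gives (2). Finally, $2\ell(Z)-a(Z,Z)=\ell(U)-a(Z-U,Z-U)$, which gives (7). ∎

**Lemma 4.** *Suppose that bounded symmetric forms $a_t$ and bounded linear functionals $\ell_t$ on $H$ satisfy $a_t=a+t\dot a+o(t)$ and $\ell_t=\ell+t\dot\ell+o(t)$ in norm. Then*

$$\max_{Z\in H}\{2\ell_t(Z)-a_t(Z,Z)\}=\ell(U)+t\big[2\dot\ell(U)-\dot a(U,U)\big]+o(t).$$

*Proof.* There is $\kappa>0$ with $a_t(R,R)\ge\kappa\|R\|^2$ for all $R\in H$ and all small $t$. Since $a(U,\cdot)=\ell$, the residual $r_t=\ell_t-a_t(U,\cdot)$ has norm $O(t)$. For $Z=U+R$,

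$$2\ell_t(Z)-a_t(Z,Z)=\big[2\ell_t(U)-a_t(U,U)\big]+\big[2r_t(R)-a_t(R,R)\big].$$

The first bracket has the asserted expansion. The second vanishes at $R=0$, and for every $R$ it is at most

$$2\|r_t\|\,\|R\|-\kappa\|R\|^2\le\|r_t\|^2/\kappa=O(t^2).\qquad∎$$

## 4. Proof of Theorem 1

Equation (2) holds by the definition of the state. The functions $\psi$ and $\mu$ are bounded, because designs are bounded.

The design $(\varphi+t\psi,m+t\mu)$ has tensor $\mathbb C+t\dot{\mathbb C}+t^2\psi\mu\,\mathbb C_1$ and load $\ell(v)+t\int_\Omega\psi f\cdot v\,dx$. By (7) and Lemma 4, the right derivative of its compliance at $t=0$ is

$$2\int_\Omega\psi f\cdot u\,dx-\int_\Omega\!\int_Y\dot{\mathbb C}\,DU\cdot DU\,dy\,dx.$$

By (6), the inner integral equals $\overline{\mathbb C}^*\varepsilon(u)\cdot\varepsilon(u)$. Hence the left side of (3) is the right derivative of $J(\varphi+t\psi,m+t\mu)$ at $0$. It is nonnegative by minimality. ∎

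## 5. Proof of Theorem 2

Let $T_t$ and $S_t$ be deformations of $\Omega$ and $Y$, with velocities $\Phi$ and $\Psi$. Put $\varphi_t=\varphi\circ T_t^{-1}$ and $m_t=m\circ S_t^{-1}$. In Steps 1–3 we show that

$$\frac d{dt}\Big|_{t=0}J^s(\varphi_t,m_t)=G(\Phi,\Psi).\tag{8}$$

**Step 1: volumes and perimeters.** Uniformly in $x$ and in the unit vector $\nu$,

$$\begin{gathered}(\nabla T_t)^{-1}=I-t\nabla\Phi+o(t),\qquad\det\nabla T_t=1+t\operatorname{div}\Phi+o(t),\\ j_t(\nu):=\det\nabla T_t\,\big|(\nabla T_t)^{-\top}\nu\big|=1+t\operatorname{div}_\nu\Phi+o(t).\end{gathered}\tag{9}$$

The same expansions hold for $S_t$ and $\Psi$. We use two textbook facts.

- *Area formula* [AFP, Theorem 2.91]. If $\Sigma$ is an $(n-1)$-rectifiable set with normal $\nu$, then $\int_{T_t(\Sigma)}h\,d\mathcal H^{n-1}=\int_\Sigma(h\circ T_t)\,j_t(\nu)\,d\mathcal H^{n-1}$.
- *Structure theorem* [AFP, Theorems 3.59 and 3.61]. The perimeter measure of a set of finite perimeter is $\mathcal H^{n-1}$ restricted to its essential boundary, the set of points where it has neither density $0$ nor density $1$. This boundary is rectifiable, and its normal is the measure-theoretic normal.

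Bi-Lipschitz maps preserve $BV$ and carry essential boundaries to essential boundaries. Therefore

$$\begin{aligned}|D\varphi_t|(\Omega)&=\int_\Omega j_t(\nu_\varphi)\,d|D\varphi|=|D\varphi|(\Omega)+t\int_\Omega\operatorname{div}_{\nu_\varphi}\Phi\,d|D\varphi|+o(t),\\ \int_\Omega\varphi_t&=\int_\Omega\varphi\det\nabla T_t=\int_\Omega\varphi+t\int_\Omega\varphi\operatorname{div}\Phi+o(t).\end{aligned}\tag{10}$$

The same formulas hold for $m_t$ on $Y$.

**Step 2: the loads.** Let $(M,h)$ be $(\Omega,f)$ or $(\Gamma_N,g)$. We need the standard expansion

$$h\circ T_t=h+t\,\nabla h\,\Phi+o(t)\quad\text{in }L^2(M).\tag{11}$$

We include the proof because $\Gamma_N$ is only Lipschitz. By change of variables, the operators $k\mapsto k\circ T_s$ on $L^2(M)$ are uniformly bounded for small $s$. As $s\to0$ they converge strongly to the identity, since they do so on the dense set of uniformly continuous functions. So (11) follows from the identity

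$$h\circ T_t-h=\int_0^t(\nabla h\circ T_s)\,\partial_sT_s\,ds.$$

For locally Lipschitz $h\in H^1(M)$, this is the chain rule along the curves $s\mapsto T_s(x)$, which lie in $M$. Indeed, by the theorems of Rademacher and Fubini, for almost every $x$ the function $h$ is (tangentially) differentiable at $T_s(x)$ for almost every $s$. Such functions are dense in $H^1(M)$, by a locally finite partition of unity and mollification in charts. Both sides of the identity are continuous in $h$ from $H^1(M)$ to $L^2(M)$, so it holds in general.

**Step 3: the compliance.** Write (7) for the design $(\varphi_t,m_t)$. The map

$$(v,z)\mapsto\big(v\circ T_t^{-1},\ z(T_t^{-1}\,\cdot\,,S_t^{-1}\,\cdot\,)\big)$$

is a bijection of $H$, because $T_t$ preserves $\Gamma_D$ and $S_t$ preserves periodicity. Substituting it and changing variables in both $x$ and $y$, we get

$$c(\varphi_t,m_t)=\max_{Z\in H}\{2\ell_t(Z)-a_t(Z,Z)\},$$

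where, for $Z=(v,z)$,

$$\begin{aligned}D_tZ&=\nabla v\,(\nabla T_t)^{-1}+\nabla_yz\,(\nabla S_t)^{-1},\\ a_t(Z,Z')&=\int_\Omega\!\int_Y\mathbb C\,D_tZ\cdot D_tZ'\,\det\nabla T_t\,\det\nabla S_t\,dy\,dx,\\ \ell_t(Z)&=\int_\Omega\varphi\,(f\circ T_t)\cdot v\,\det\nabla T_t\,dx+\int_{\Gamma_N}(g\circ T_t)\cdot v\;j_t(\nu_\Omega)\,d\mathcal H^{n-1}.\end{aligned}$$

Here $\mathbb C$ is the tensor of the undeformed design. By (9), (11) and the trace theorem, $a_t$ and $\ell_t$ are differentiable in norm at $t=0$. Lemma 4 therefore shows that the derivative of $c(\varphi_t,m_t)$ at $0$ is $2\dot\ell(U)-\dot a(U,U)$.

By (9) and (11), $2\dot\ell(U)$ is the second line of $G$. By (9),

$$\begin{aligned}\dot a(U,U)={}&\int_\Omega\!\int_Y\big[\sigma\cdot DU\operatorname{div}\Phi-2\sigma\cdot(\nabla u\nabla\Phi)\big]dy\,dx\\&+\int_\Omega\!\int_Y\big[\sigma\cdot DU\operatorname{div}\Psi-2\sigma\cdot(\nabla_yw\nabla\Psi)\big]dy\,dx.\end{aligned}$$

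Since $u$ and $\Phi$ do not depend on $y$, (6) shows that the first inner integral is

$$\mathbb C^*\varepsilon(u)\cdot\varepsilon(u)\operatorname{div}\Phi-2\,\mathbb C^*\varepsilon(u)\cdot(\nabla u\nabla\Phi).$$

By (4) and (6), the second is $\widetilde{\mathbb C}^*\varepsilon(u)\cdot\varepsilon(u)$. Thus $-\dot a(U,U)$ is the first line of $G$. The third line comes from (10). This proves (8).

**Step 4: the multipliers.** The velocities on $\Omega$ form a vector space: if $T_t$ and $T'_t$ have velocities $\Phi$ and $\Phi'$, then $T_{pt}\circ T'_{qt}$ is a deformation with velocity $p\Phi+q\Phi'$. This space contains $C_c^\infty(\Omega;\mathbb R^n)$, as one sees by taking $T_t=\mathrm{id}+t\Phi$.

Take $S_t=\mathrm{id}$ and consider the linear functionals

$$F(\Phi)=G(\Phi,0),\qquad b(\Phi)=\int_\Omega\varphi\operatorname{div}\Phi\,dx.$$

*Case 1: $\int_\Omega\varphi<V$ or $b\equiv0$.* Then $(\varphi_t,m)$ is feasible for every deformation and all small $|t|$. This is clear if $\int_\Omega\varphi<V$. If $b\equiv0$, then $D\varphi=0$, so $\varphi$ is constant on each component of $\Omega$. Each curve $t\mapsto T_t(x)$ stays in one component, so $\varphi_t=\varphi$. Minimality and (8) now give $F\equiv0$, and we take $\lambda_1=0$.

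*Case 2: $\int_\Omega\varphi=V$ and $b\not\equiv0$.* If $b(\Phi)<0$, then $(\varphi_t,m)$ is feasible for small $t>0$ by (10). Hence, by minimality and (8),

$$b(\Phi)<0\ \Longrightarrow\ F(\Phi)\ge0.$$

Choose a velocity $\Xi$ with $b(\Xi)=-1$, and put $\lambda_1=F(\Xi)\ge0$. For any velocity $\Phi$ and any $\delta>0$, the functional $b$ takes the value $-\delta$ at both velocities $\pm(\Phi+b(\Phi)\Xi)+\delta\Xi$. Therefore

$$\pm\big(F(\Phi)+\lambda_1b(\Phi)\big)+\delta\lambda_1\ge0.$$

Letting $\delta\to0$ gives $F+\lambda_1b=0$.

In both cases $\lambda_1\ge0$, $\lambda_1(V-\int_\Omega\varphi)=0$, and

$$G(\Phi,0)+\lambda_1\int_\Omega\varphi\operatorname{div}\Phi\,dx=0.$$

The same argument on $Y$, with $T_t=\mathrm{id}$, gives $\lambda_2\ge0$ with $\lambda_2(W-\int_Ym)=0$ and

$$G(0,\Psi)+\lambda_2\int_Ym\operatorname{div}\Psi\,dy=0.$$

Since $G(\Phi,\Psi)=G(\Phi,0)+G(0,\Psi)$, adding the two identities proves (5). ∎

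**Remark.** As in [AS], we have measured the perimeter of $\{m=2\}$ inside the cell. One may instead measure it on the torus $\mathbb R^n/\mathbb Z^n$, so that interfaces on $\partial Y$ are counted. The proof is unchanged, because $S_t$ induces a bi-Lipschitz map of the torus. The last integral in $G$ is then taken over $[0,1)^n$.
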